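# The Haldane Gap of a Doped Spin-1 Heisenberg Chain: Bounds of Order n²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using reflection positivity and a Klein–Gordon energy filter, we bound the effect of doping on the Haldane gap Δ of the spin-1 Heisenberg chain. No mean-field or weak-scattering approximation is made, and the impurity spins, couplings and positions are arbitrary. At concentration n, the inelastic spectral weight lying more than δ below Δ is at most of order n/√δ, up to logarithms. The line shape at the threshold agrees with that of the pure chain on all energy scales large compared with n². The gap seen by neutrons therefore cannot fall as n^{2/3}, as self-consistent Schwinger boson theory predicts. It falls by at most n², up to logarithms.

PACS numbers: 75.10.Jm, 75.30.Hx, 75.40.Gb

---

Haldane predicted that a Heisenberg antiferromagnetic chain of integer spin has an energy gap [1]. The prediction was first confirmed for the valence-bond-solid model [2], and numerical work gives Δ ≈ 0.4105 J for the spin-1 Heisenberg chain [3]. For this chain the existence of the gap is now a theorem, with a computer-assisted proof [4].

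Much less is known about the doped chain. Lu, Su and Yu [5] combined Schwinger boson mean-field theory with a non-crossing self-energy. They found that the threshold of the dynamic structure factor drops by a relative amount proportional to n^{2/3}, and collapses when n reaches the inverse correlation length. Later work found impurity levels inside the gap [6], and argued that rare regions or free moments can fill it with low-lying states [7,8]. The quantity to follow is therefore the spectral weight, not the lowest level. For a single particle among dilute strong scatterers the natural energy scale is n² [9], and a picture of confined magnons has been used to interpret neutron data on broken chains [10]. Rigorous results on strong defects [11] concern static expectation values in weakly interacting or frustration-free models, and the Heisenberg chain is neither.

In this Letter we prove that the threshold of the interacting chain is stable down to the scale n², for impurities of every kind. The argument has two parts. Reflection positivity shows that a window of R sites fails to look like the pure ground state with probability O(nR). In a window that does look like it, a spin flip has exponentially small weight, of order exp(−cR√δ), at a depth δ inside the gap. Taking R of order δ^{-1/2} gives the result.

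We set J = 1 and consider a ring of L sites, of which N ≥ 1 are impurities, with n = N/L. The Hamiltonian is

$$H=\sum_{\text{host bonds}}\vec S_x\cdot\vec S_{x+1}+\sum_\alpha V_\alpha . \tag{1}$$

Here V_α is any Hermitian operator on the impurity site α and its two neighbours. We assume only that the V_α and the impurity spins have norm at most K. This includes the coupling $g\,\vec S^{\,im}_\alpha\cdot(\vec S_{\alpha-1}+\vec S_{\alpha+1})$ of Ref. [5] with either sign of g. It also includes vacancies, with or without an exchange across them, and classical impurity fields.

Let ψ be any normalized ground state. After Lemma 3 we measure energies from it, so that Hψ = 0. The structure factor integrated over an energy interval 𝒥 is

$$S(q,\mathcal J)=\frac1L\Big\|\,1_{\mathcal J}(H)\sum_x e^{iqx}S^z_x\,\psi\Big\|^2 . \tag{2}$$

Its version at momentum resolution 1/ℓ, written S^ℓ(q,𝒥), is defined by summing over an interval of ℓ sites, dividing by ℓ instead of L, and averaging over the position of the interval. The other spin components are treated identically.

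We first consider the undoped chain. Let E_m and Ω_m be the ground energy and ground state of the pure ring of even length m. We write $\tau_s(A)=e^{isH}Ae^{-isH}$, and C, c for positive constants. Four published results are used.

- **(G)** For all even m ≥ 60, Ω_m is unique and the gap is at least a constant γ > 0 [4].
- **(LR)** If A is supported in an interval X, then τ_s(A) differs by at most $C|X|\,\|A\|e^{C|s|-r}$ from its evolution under the terms within distance r of X [12].
- **(EC)** In a unique gapped ground state, the connected correlation of A and B at distance d is at most $C|X|\,\|A\|\|B\|e^{-cd}$, where X is the support of A [13].
- **(AL)** The Schmidt weights of such a state across one cut obey $\sum_i\lambda_i^{1/2}\le C$ [14]. This applies to half of a ring, by folding. Hölder's inequality then gives $\sum_i\lambda_i^2\ge c$.

Let ⟨·⟩₀ be a limit of the states Ω_m, and let S₀^ℓ be its structure factor. We define Δ as the bottom of the spectrum of $S^z_0$ in this state. By (G), Δ ≥ γ. We also fix a cutoff 0 < η ≤ γ/2, which removes the quasi-elastic scattering from impurity moments. All constants depend only on K and η.

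Cutting a bond changes the energy by O(1). Hence every pure ring or open chain of m spins has ground energy within C of me₀, where e₀ is the bulk energy density. For rings we need a sharper bound.

**Lemma 1.** *For even m ≥ 60, $E_m\ge me_0-Ce^{-cm}$.*

*Proof.* Let H⁰ be the Hamiltonian of two copies of the ring, minus 2E_m, and let Ψ = Ω_m ⊗ Ω_m. Choose two antipodal bonds. Let W_j be the change made by reconnecting the two copies of the j-th bond crosswise.

Then H⁰ + W_j describes one ring of 2m spins, with lowest energy b = E_{2m} − 2E_m, where |b| ≤ C. The operator H⁰ + W₁ + W₂ is obtained from H⁰ by exchanging the copies on half of the ring. It therefore has ground energy 0 and gap at least γ, and its ground state has overlap Σλ_i² ≥ c with Ψ.

Let μ₁, μ₂ and ν be the spectral measures of these three operators in Ψ. Their Fourier transforms are the expectations of the interaction-picture evolutions generated by W₁, W₂ and W₁ + W₂ (compare Ref. [15]). For |s| ≤ cm, (LR) shows that the first two evolutions are localized near their own bonds and that the third is their product, up to $Ce^{-cm}$. By (EC),

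$$\hat\nu(s)=\hat\mu_1(s)\hat\mu_2(s)+O(e^{-cm}),\qquad |s|\le cm .$$

We test this against $F(E)=(2b-E)\,[\sin(2E/\gamma)/(2E/\gamma)]^{2k}$. Its Fourier transform is bounded and is supported in |s| ≤ 4k/γ, so we may take k proportional to m. Since μ₁ ∗ μ₂ lives on [2b,∞), we obtain for b > 0

$$0\ \ge\ \int F\,d(\mu_1*\mu_2)\ \ge\ \int F\,d\nu-Ce^{-cm}\ \ge\ cb-C4^{-k}-Ce^{-cm}.$$

Thus $E_{2m}\le 2E_m+Ce^{-cm}$. Iterating over m, 2m, 4m, … gives the claim. ∎

Next we construct a projector which tests whether a window looks like the pure ground state.

**Lemma 2.** *For every large R divisible by 4 there is a projector Π = 1 − Q on a window of R spins with the following properties.*

*(a) $\langle Q\rangle_0\le Ce^{-cR}$, and every A supported in the middle half of the window satisfies*

$$\|\Pi A\Pi-\langle A\rangle_0\,\Pi\|\le Ce^{-cR}\|A\|. \tag{3}$$

*(b) On a pure ring made of k ≥ 2 consecutive windows,*

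$$H_{\rm pure}-\frac\gamma4\sum_{j=1}^kQ_j\ \ge\ k\,(Re_0-Ce^{-cR}). \tag{4}$$

*Proof.* Regard the window as half of a ring of length 2R. Write $\Omega_{2R}=\sum_i\sqrt{\lambda_i}\,u_i\otimes v_i$, and denote expectations in this state by ⟨·⟩. Let Π project on the u_i with $\lambda_i\ge e^{-aR}$, where a > 0 is small. By (AL), $\langle Q\rangle\le Ce^{-aR/2}$.

The connected correlation of A with $|v_i\rangle\langle v_j|$ equals

$$\sqrt{\lambda_i\lambda_j}\,\big(\langle u_i,Au_j\rangle-\langle A\rangle\delta_{ij}\big).$$

By (EC) it is at most $Ce^{-c_0R}\|A\|$ in modulus, for some c₀ > 0. The rank of Π is at most $e^{aR}$. Choosing a = c₀/3 therefore gives (3) with ⟨A⟩ in place of ⟨A⟩₀.

For (b) we use the reflection-positivity argument of Ref. [16]. Write each bond between windows as $-\sum_a(iS^a)\otimes(iS^a)$, and expand in these bonds. Let ξ_j be the list of times and components inserted at the j-th boundary, and let H′ be the left side of (4). Then

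$${\rm Tr}\,e^{-\beta H'}=\int\prod_j d\xi_j\,\prod_jT_j(\xi_{j-1},\xi_j)\ \le\ \prod_j\Big(\iint|T_j|^2\Big)^{1/2}.$$

Here T_j is a time-ordered trace over window j, and the last step is Hölder's inequality for Hilbert–Schmidt kernels.

The operators iS^a are invariant under time reversal. Hence ∬|T_j|² is the partition function of a ring of 2R spins with the added term −(γ/4)(Q + Q′), where Q′ is the time-reversed mirror image of Q. Uniqueness of Ω_{2R} gives ⟨Q′⟩ = ⟨Q⟩.

Let P^⊥ project on the orthogonal complement of Ω_{2R}. Then Q ≤ 2P^⊥ + 2⟨Q⟩, and the same holds for Q′. By (G), the ground energy of the two-window ring is at least E_{2R} − γ⟨Q⟩. Letting β → ∞ and using Lemma 1 gives (4).

Finally, apply (4) to a very long pure ring, removing any leftover sites at a cost O(1). Translation invariance gives $\langle Q\rangle_0\le Ce^{-cR}$. It follows that

$$\langle A\rangle_0=\langle\Pi A\Pi\rangle_0+O(e^{-cR}\|A\|)=\langle A\rangle+O(e^{-cR}\|A\|),$$

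which completes (a). ∎

We now turn to the doped chain. From here on R ≤ L is a large multiple of 64. Call a window *clean* if no V_α acts on it. On a clean window Π is the projector of Lemma 2, and on any other window we set Π = 0. In both cases Q = 1 − Π and p = ‖Qψ‖².

**Lemma 3.** *The average $\bar p$ of p over all positions of the window satisfies $\bar p\le C(nR+e^{-cR})$.*

*Proof.* Deleting all the V_α costs at most KN and leaves at most N pure open chains. So the ground energy of H is at most (L − N)e₀ + CN.

Place k = ⌊L/R⌋ consecutive windows on the ring. At most 2N of them are not clean, and the clean ones form at most N + 1 runs. Cut out each run and close it into a ring, at a cost O(1) per run. For a run of one window, simply use Q ≤ 1. By (4),

$$H-\frac\gamma4\sum_{\rm clean}Q_j\ \ge\ (L-N)e_0-CN-Cke^{-cR}.$$

The expectation in ψ gives $\sum_jp_j\le CN+Cke^{-cR}$. Now average over rotations of the set of windows. ∎

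To pass from statics to dynamics we use energy filters [13]. For $f(E)=\int\check f(s)e^{isE}ds$, put $A[f]=\int\check f(s)\,\tau_s(A)\,ds$. This operator changes the energy only by amounts in the support of f, and A[f]ψ = f(H)Aψ. Fix two functions f and g with values in [0,1] such that

- f = 1 on [η, Δ+1], and f is supported in [η/2, Δ+2];
- g(0) = 1, and g is supported in [−η/4, η/4];
- both time kernels are bounded by $Ce^{-c\sqrt{|s|}}$, as holds for suitable Gevrey functions.

Let $B=\sum_{x\in I}e^{iqx}S^z_x$, where I is an interval of ℓ sites within the central R/16 sites of a window. Since Q[g] + Π[g] = 1,

$$B[f]\psi=B[f]\,Q[g]\psi+B[f]\,\Pi[g]\psi . \tag{5}$$

The first term is small on average. The adjoint B[f]* lowers the energy by at least η/2. It therefore annihilates both ψ and Q[g]ψ = g(H)Qψ. On such vectors B[f]*B[f] may be replaced by the commutator [B[f]*, B[f]], whose norm is at most Cℓ by (LR). Thus

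$$\|B[f]\psi\|^2\le C\ell,\qquad \|B[f]\,Q[g]\psi\|^2\le C\ell p . \tag{6}$$

The second term of (5) vanishes unless the window is clean. In it we cut off both time integrals at |s| ≤ c₁R, with c₁ small. This turns B[f] into an operator X and Π[g]ψ into a vector φ, and

$$\|B[f]\,\Pi[g]\psi-v\|\le C\ell e^{-c\sqrt R},\qquad v=X\varphi . \tag{7}$$

Let μ_v and μ_φ be the spectral measures of H in v and φ. Let μ_B and μ_X be the spectral measures of B and X in the pure infinite chain, where X is formed with the pure dynamics. Then μ_X = |f_R|²μ_B, where the truncated filter obeys $|f_R-f|\le Ce^{-c\sqrt R}$.

Since H ≥ 0, the convolution m = μ_X ∗ μ_φ lives on [Δ,∞). By (EC) its mass is at most Cℓ. Put $z(E)=\sqrt{E^2-\Delta^2}$, and write z = iy for 0 ≤ E < Δ.

**Lemma 4.** *There is c₂ > 0 such that, for a clean window and 0 ≤ s ≤ t := c₂R,*

$$\Big|\int\cos(sz)\,d(\mu_v-m)\Big|\le Ce^{-cR}. \tag{8}$$

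*In particular,*

$$\int_{E<\Delta}\cosh(ty)\,d\mu_v\le C\ell . \tag{9}$$

*Proof.* Write ≈ for equality up to $Ce^{-cR}$. Let Π′ = 1 − Q′ be the projector of Lemma 2 on the central R/4 sites.

For |u| ≤ 2c₁R, (LR) replaces τ_u(Q′) by its pure evolution in the middle half of the window. By Lemma 2(a),

$$\|Q'e^{-iuH}\Pi\|^2=\|\Pi\,\tau_u(Q')\,\Pi\|\approx\langle Q'\rangle_0\approx0 .$$

The vector φ is a superposition of the vectors $e^{iuH}\Pi\psi$ with |u| ≤ c₁R. Hence both φ and $e^{-irH}\varphi$ lie in the range of Π′ up to $Ce^{-cR}$, whenever |r| ≤ c₁R.

For the same r, (LR) replaces $X^*\tau_{-r}(X)$ by its pure counterpart on the central R/8 sites. Applying (3) to Π′ gives

$$\hat\mu_v(r)=\langle\varphi,\,X^*\tau_{-r}(X)\,e^{-irH}\varphi\rangle\approx\hat\mu_X(r)\,\hat\mu_\varphi(r)=\hat m(r). \tag{10}$$

Now cos(sz(E)) is the Fourier transform in r of the solution of

$$\partial_s^2w=\partial_r^2w+\Delta^2w,\qquad w(0,r)=\delta(r),\quad \partial_sw(0,r)=0 .$$

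Iterating d'Alembert's formula shows that w(s,·) is a positive measure supported in [−s,s]. Its mass is the value of the transform at E = 0, which is cosh Δs. Integrating (10) against w multiplies the error by at most $e^{\Delta t}$. For small c₂ this proves (8).

At s = 0, (8) bounds the mass of μ_v by Cℓ. At s = t it gives (9), because |cos tz| ≤ 1 for E ≥ Δ. ∎

The use of this propagator is borrowed from spectral geometry [17], and (9) is a many-body analogue of the Combes–Thomas estimate [18]. Resolving an energy δ with an ordinary filter would take a window of length 1/δ. Because y grows as √δ inside the gap, a length δ^{-1/2} is enough.

**Theorem 1.** *Let Λ = ln(e/n). For every impurity configuration, ground state, q and 0 < δ < Δ − η,*

$$S\big(q,[\eta,\Delta-\delta]\big)\ \le\ C\,n\Lambda\,\big(\delta^{-1/2}+\Lambda\big). \tag{11}$$

*Proof.* Take R ≃ C₁Λ(δ^{-1/2} + Λ), with C₁ large. The commutator argument for (6), applied to the whole ring, bounds the left side of (11) by a constant. We may therefore assume nR < 1. Then R < L and δ > n², so all powers of R and 1/δ are bounded by powers of 1/n.

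Divide the ring into O(L/R) intervals of length at most R/16, labelled by b, each at the centre of its own window. Rotate the division so that $\sum_bp_b\le C(L/R)\bar p$.

Let h be a filter with values in [0,1], equal to 1 on [η, Δ−δ] and supported in [η/2, Δ−δ/2]. We can choose it with $|\check h(s)|\le Ce^{-c\sqrt{\delta|s|}}$. Define

$$A_b=B_b[f]\,Q_b[g],\qquad D_b=\big(B_b[f]\,\Pi_b[g]\big)[h].$$

By (5),

$$L\,S\big(q,[\eta,\Delta-\delta]\big)\le 2\Big\|\sum_bA_b\psi\Big\|^2+2\Big\|\sum_bD_b\psi\Big\|^2 .$$

Both $A_b^*$ and $D_b^*$ annihilate ψ. Hence $\langle A_b\psi,A_{b'}\psi\rangle$ is the expectation of the commutator $[A_b^*,A_{b'}]$, and likewise for the D_b. For intervals at distance d ≥ 2R, (LR) bounds these commutators by

$$CR^Ce^{-c\sqrt d}\qquad\text{and}\qquad C(R/\delta)^Ce^{-c\sqrt{\delta d}},$$

respectively.

In the first sum, each b has O(1) partners within distance 2R. Using (6) for those pairs, and then Lemma 3,

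$$\frac1L\Big\|\sum_bA_b\psi\Big\|^2\le C\bar p+CR^Ce^{-c\sqrt R}\le CnR .$$

In the second sum, $y\ge\sqrt{\Delta\delta/2}$ on the support of h. So (7) and (9) give

$$\|D_b\psi\|\le CR\,\big(e^{-cR\sqrt\delta}+e^{-c\sqrt R}\big).$$

This is smaller than any prescribed power of n when C₁ is large. Use it for pairs with d ≤ 2R + C₁Λ²/δ, and use the commutator bound for the remaining pairs. The second sum then contributes at most Cn per site. ∎

The same lemmas also control the line shape above Δ, and exclude a shift in either direction.

**Theorem 2.** *Let Δ ≤ E₁ < E₂ ≤ Δ + 1, κ = z(E₂) − z(E₁) and ℓ ≤ min(1/κ, L). For every impurity configuration, ground state and q,*

$$\begin{aligned}S^\ell(q,[\eta,E_1])&\le S_0^\ell(q,[\Delta,E_2])+C(n/\kappa)^{2/7},\\ S_0^\ell(q,[\Delta,E_1])&\le S^\ell(q,[\eta,E_2])+C(n/\kappa)^{2/7}.\end{aligned}\tag{12}$$

*Proof.* All the weights are bounded, so we may assume that κ/n is large. Take $R\simeq\kappa^{-1}(\kappa/n)^{3/7}$. Then R is large, R ≤ L and ℓ ≤ R/16. Fix a clean window, and divide all spectral measures except μ_φ by ℓ.

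By (5)–(7), the spectral measure of B[f]ψ differs from μ_v in total variation by at most

$$\epsilon=C\big(\sqrt p+e^{-c\sqrt R}\big).$$

Since ‖φ − ψ‖ ≤ ε, the measure m differs from f²μ_B by O(ε) as well. By (9), μ_v has mass at most $Ce^{-cR}$ below η. It remains to compare μ_v with m.

Let $\tilde\mu$ be the image of μ_v in the variable z, with all the mass at E < Δ placed at z = 0. For s ≤ t we have cosh sy − 1 ≤ (s/t)²(cosh ty − 1). Hence (8) and (9) give

$$\Big|\int\cos(sz)\,d(\tilde\mu-m)\Big|\le C(s/t)^2+Ce^{-cR}. \tag{13}$$

Put z_j = z(E_j) and $\bar z=(z_1+z_2)/2$. For T ≤ t consider

$$\Phi(z)=\frac2\pi\int_0^T\Big(1-\frac sT\Big)\frac{\sin\bar zs}{s}\,\cos(sz)\,ds .$$

This is the indicator of $[-\bar z,\bar z]$ smoothed by the Fejér kernel. It lies between 0 and 1. It is within C/(Tκ) of 1 on [0,z₁], and within C/(Tκ) of 0 on [z₂,∞).

Integrating (13) shows that the mass of [0,z₁] under either $\tilde\mu$ or m is at most the mass of [0,z₂] under the other, plus

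$$C\big[(T/t)^2+(T\kappa)^{-1}+e^{-cR}\big].$$

The choice $T=t^{2/3}\kappa^{-1/3}$ makes this $O((R\kappa)^{-2/3})$.

For a window which is not clean, p = 1 and an error ε is allowed trivially. Averaging over positions and using Lemma 3, the total error is

$$C\big[(R\kappa)^{-2/3}+\sqrt{nR}+e^{-c\sqrt R}\big]\le C(n/\kappa)^{2/7}. \qquad\blacksquare$$

These bounds can be read directly in terms of neutron scattering. Define the measured gap Δ_σ(n) as the energy at which the inelastic weight above η first exceeds a fixed sensitivity σ. For small n, Theorem 1 gives

$$\Delta_\sigma(n)\ \ge\ \Delta-C\,\sigma^{-2}\,n^2\ln^2(1/n) \tag{14}$$

at every wave vector. Displacing the magnon line by an amount of order n^{2/3} would carry a finite weight to that depth. Eq. (11) allows only O(n^{2/3} ln(1/n)) there.

Near the threshold, E − Δ ≈ z²/2Δ. Theorem 2 therefore says that, at the corresponding momentum resolution, doping neither shifts nor broadens the line on any scale much larger than n². Since both theorems hold configuration by configuration, they apply equally to independent, correlated or periodic doping.

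The origin of the exponent 2/3 can be understood heuristically. A particle of finite mass among scatterers of strength A acquires a Born shift of order (nA²)^{2/3}. The Born approximation is valid at the band edge only for A ≲ n, and in that range the shift is itself at most of order n². In the same picture, a well that binds at depth δ does so over a length δ^{-1/2}, which produces a weight n/√δ. We therefore expect (11) to be optimal up to logarithms. We have not proved this matching lower bound for the Heisenberg chain.

In conclusion, dilute impurities of any spin and strength leave the Haldane threshold in place down to energies of order n², up to logarithms. This replaces the n^{2/3} law as the small-concentration behaviour, and it is consistent with the presence of in-gap levels of small total weight. We have not evaluated the constants, so the results do not decide what happens when n is comparable to the inverse correlation length.
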